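\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{The ultimate long time stability of atomic clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
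We determine how well atoms can keep time when they are read through a noisy local oscillator and arbitrary quantum control, including a quantum memory, is allowed. For $N\geq 2$ ideal atoms of frequency $\omega$, and any mixture of white, flicker and random walk frequency noise, the optimal mean square error of the clock over a running time $t$ is of order $\log^3(t/\tau_0)/(N\omega)^2$. Here $\tau_0$ is the time in which the oscillator phase spreads by $1/N$. The standard benchmark has $t/\tau_0$ in place of $\log^3(t/\tau_0)$. More generally, we characterize all attainable stability curves up to an absolute constant: the inverse time deviations, summed over all octaves of the averaging time, must be at most of order $N\omega$. For atoms with Markovian decoherence we find the exact optimal diffusion coefficient of the clock time.

The results include phase slips and assume no unbiasedness. The sum rule rests on a new multiscale inequality of Cram\'er-Rao type.
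\end{abstract}

\section{Introduction}

An atomic clock divides the task of keeping time between two systems. Atoms supply a frequency that never changes, but they are disturbed when they are observed. A laser or a quartz crystal can be observed at will, but its frequency wanders. In many of the best optical clocks the atoms stay coherent for longer than the laser does, and the stability is set by the way the two are combined \cite{KH}.

The question of what quantum mechanics itself allows a clock to do goes back to Salecker and Wigner \cite{SW}. For atomic clocks it takes a definite form. Given $N$ atoms and an oscillator with a known noise, how slowly can the error of the displayed time grow? In this article we answer the question with no restriction on the control scheme.

\subsection{Theoretical challenges}

Let $x(t)$ be the time error of the free running local oscillator and let $H$ be the Hamiltonian of the atoms. In the frame rotating with the oscillator the atoms evolve by $e^{-ix(t)H}$. We write $W$ for the difference between the largest and the smallest eigenvalue of $H$, so that $W=N\omega$ for $N$ two level atoms. The natural unit of time $\tau_0$ is given by
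\begin{equation}
\label{tau0}
W^2\,\E[x(\tau_0)^2]=1 .
\end{equation}

Fraas \cite{Fraas} studied the stationary state of a clock in which the atoms are prepared anew in each cycle and an unbiased estimate is fed back to the oscillator. For $\E[x(t)^2]\propto t^{\alpha+2}$ with $\alpha>-1$, and after optimizing the length of the cycle, his bound reads
\begin{equation}
\label{benchmark}
\E[(t_{clock}-t)^2]\;\gtrsim\;\frac{1}{W^2}\,\frac{t}{\tau_0}.
\end{equation}
Each cycle contributes one Heisenberg limited error, and the errors add up as in a random walk. Related scaling laws appear in \cite{Wineland,BHW}, and interrogation schemes of this kind have since been optimized in detail \cite{Kaubruegger,KH}. The model of \cite{Fraas} leaves out the ambiguity of the phase modulo $2\pi$. The simultaneous dependence on $N$ and $t$, which this ambiguity makes delicate, is posed there as an open problem.

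More general clocks keep some atomic coherence from one cycle to the next. Cascades of ensembles \cite{RL,BS,Kessler} and weak measurements \cite{ST,DEG} follow the phase for longer than the coherence time of the oscillator. In the schemes analyzed in \cite{Kessler,DEG} the required number of atoms grows with the time to be bridged. Accordingly, diffusion of the clock time has been expected to set in eventually at any fixed $N$ \cite{CLD}. The quantum Allan variance of Chabuda, Leroux and Demkowicz-Dobrza\'nski \cite{CLD} bounds very general protocols, but it treats one averaging time at a time and is evaluated numerically.

Much more is known about estimating a \emph{constant} frequency with a single final measurement. There the limits under full and fast quantum control have been found, with and without decoherence \cite{Sekatski,DCS,ZZPJ,ZJ,WL,Gorecki}. A clock differs in two respects. It has to follow a random path that winds around the circle an unbounded number of times. It also has to show the time again and again, and every reading disturbs it.

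\subsection{The model and the results}

We allow arbitrary operations on the atoms and on a quantum memory. The memory has no Hamiltonian, so that it cannot keep time by itself. At the times $j\tau$, $j=1,2,\dots$, the clock announces a classical correction $r_j$ to the oscillator time, and its error is $e_j=x(j\tau)-r_j$. The noise is a sum of power laws with $-1\leq\alpha\leq1$. This covers white ($\alpha=-1$), flicker ($\alpha=0$) and random walk ($\alpha=1$) frequency noise.

Our main result concerns $N\geq2$ atoms without decoherence and $\tau\geq\tau_0$. Let $\sigma(m)$ be the time deviation of the clock at the averaging time $m\tau$, that is, $m\tau/\sqrt3$ times its modified Allan deviation. Theorem~\ref{thm:sum} says that every clock obeys the sum rule
\begin{equation}
\label{intro:sum}
\sum_{k=0}^\infty\frac1{\sigma(2^k)}\leq C\,W ,
\end{equation}
and that every curve obeying the sum rule is attained up to an absolute factor. The Heisenberg limit $\sigma\approx1/W$ is thus available at any one averaging time, but all averaging times draw on a common budget. For the mean square error we obtain (Theorem~\ref{thm:log})
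\begin{equation}
\label{intro:log}
\inf_{\mathrm{clocks}}\ \max_{j\leq n}\E[e_j^2]\;\asymp\;\frac{\log^3n}{W^2}.
\end{equation}
With $n=t/\tau_0$ this replaces the benchmark (\ref{benchmark}). The oscillator noise enters only under the logarithm, and two atoms suffice to remove the diffusion of the clock time.

Now let the atoms decohere with Lindblad operators $L_\mu$, and let $Dt$ be the white noise part of $\E[x(t)^2]$. Unless the noise is purely white, the optimal value of $\E[(t_{clock}-t)^2]/t$ for $t\to\infty$ is exactly
\begin{equation}
\label{Lambda}
\Lambda=\inf\Big\{\sum_\mu\|[A,L_\mu]\psi\|^2+D\,\|(i[H,A]-1)\psi\|^2\ :\ \langle\psi,i[H,A]\psi\rangle=1\Big\}.
\end{equation}
The infimum is over unit vectors $\psi$ and self-adjoint $A$ for the atoms together with an ancilla of the same dimension. For purely white noise the optimum is $\Lambda D/(\Lambda+D)$. This is Theorem~\ref{thm:dec}. The strengths of the flicker and random walk noise drop out entirely.

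These results use control whose rate increases with the running time. For white noise and a fixed cycle time we also find the exact optimum (Theorem~\ref{thm:cycle}). For ideal atoms it is positive, but it is exponentially small in $N$ already when the oscillator phase has variance $1/N$ per cycle.

Several ingredients come from earlier work. The bandwidth of a quantum protocol and the cosine window are used as in the one parameter Heisenberg limit of G\'orecki et al.\ \cite{Gorecki}. Our fast interrogation is a form of error corrected sensing \cite{Sekatski,ZZPJ}. The dyadic schedule of readings is the binary tree mechanism for private counting \cite{DNPR,CSS}. That mechanism was recently proved optimal by Bairaktari, Dahl and Larsen \cite{BDL} and by Harrison and Leeman \cite{HL}, and the latter obtain $\log^3n$ for the mean square error. Privacy is a different constraint from bounded energy and we do not use those theorems. However, our recursion (\ref{rec}) is a damped version of the recursion for maxima in \cite{BDL}, applied to the variable conjugate to the noise.

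Section~\ref{sec:noise} describes the oscillator noise, and Section~\ref{sec:est} contains two inequalities of quantum estimation theory. In Section~\ref{sec:model} we define the model, construct the optimal clocks and prove the main results. Section~\ref{sec:cycle} treats a fixed cycle time and Section~\ref{sec:out} lists what remains open.

We put $\hbar=1$, take logarithms to base two, and write $c,C$ for positive absolute constants. As is usual for limits under full control, we make the following idealization.
\begin{assumption}
\label{ass}
Control operations are exact and instantaneous, and the memory is noiseless.
\end{assumption}

\section{Stochastic processes}
\label{sec:noise}

The time error of the oscillator is a nonempty finite sum $x=\sum_\alpha x_\alpha$ of processes
$$
x_\alpha(t)=\sqrt{(\alpha+2)D_\alpha}\int_0^t(t-s)^{\eta}\,\mathrm dB^\alpha_s,\qquad \eta=\frac{\alpha+1}2\in[0,1],
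$$
with $D_\alpha>0$ and independent Brownian motions $B^\alpha$. Thus $\E[x_\alpha(t)^2]=D_\alpha t^{\alpha+2}$. For $\alpha=0$ this is the model of flicker noise of Barnes and Allan \cite{BA}. We write $x=w+z$, where $w=x_{-1}$ is the white part, of variance $Dt$, and $z$ is the rest. One of $w,z$ may vanish.

For lower bounds we need to know that the noise contains independent kicks. A \emph{ramp} is a smooth nondecreasing function $g$ on $\mathbb R$ with $g(0)=0$, $g(1)=1$ and $g'$ supported in $(0,1)$.

\begin{lemma}
\label{lem:kicks}
For every ramp $g$ there is a constant $C_g$ such that, for all $\tau>0$ and $n\geq1$, the process $x$ has the same law as
$$
\sum_{i=0}^{n-1}\xi_i\,g(t/\tau-i)+\tilde x(t).
$$
Here $\xi_0,\dots,\xi_{n-1},\tilde x$ are independent centered Gaussians, and each $\xi_i$ has variance $1/J$ with $J=C_g/\E[x(\tau)^2]$.
\end{lemma}
{\em Proof:} Variances of independent kicks add, so it suffices to treat $x=x_\alpha$. Put $g_i(t)=g(t/\tau-i)$. Let $k_i$ be the Riemann-Liouville derivative of order $\eta$ of $g_i'$, divided by $\Gamma(\eta+1)\sqrt{(\alpha+2)D_\alpha}$. Then
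$$
g_i(t)=\sqrt{(\alpha+2)D_\alpha}\int_0^t(t-s)^\eta k_i(s)\,\mathrm ds .
$$
Let $G=\sum a_ig_i$. The fractional derivative is a Fourier multiplier of modulus $|\nu|^\eta$, and $(\alpha+2)\Gamma(\eta+1)^2\geq1/2$. By H\"older's inequality, and because the $g_i'$ have disjoint supports,
$$
\Big\|\sum a_ik_i\Big\|_2^2\leq\frac2{D_\alpha}\|G'\|_2^{2-2\eta}\|G''\|_2^{2\eta}\leq\frac{C_g}{D_\alpha\tau^{\alpha+2}}\sum a_i^2=J\sum a_i^2 ,
$$
with $C_g=2\max(\|g'\|_2^2,\|g''\|_2^2)$. Hence $J^{-1}\sum\ket{k_i}\bra{k_i}\leq1$ on $L^2(0,\infty)$. It follows that the kernel $\E[x(t)x(t')]-J^{-1}\sum g_i(t)g_i(t')$ is positive semidefinite. We take it as the covariance of $\tilde x$. \hfill$\square$

\medskip
For upper bounds we need only the behavior of short increments.

\begin{lemma}
\label{lem:inc}
Divide a fixed interval of length $\tau$ into steps of length $\delta$, and let $\theta_s$ be the increments of $x$. As $\delta\to0$ we have $\sum\E[\theta_s^4]\to0$ and, in $L^2$,
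$$
\sum\theta_s^2\to D\tau,\qquad \sum\big(\delta^2+\delta|\theta_s|+|\theta_s|^3\big)\to0 .
$$
\end{lemma}
{\em Proof:} For $0<\eta\leq 1$ we have $0\leq(s+\delta)^\eta-s^\eta\leq\delta^\eta$, and the integral of this difference over $[0,t]$ is at most $\delta(t+\delta)^\eta$. So the increments of $z$ have variance $o(\delta)$, uniformly on the interval. The claims follow from the Gaussian moment formulas, the quadratic variation of $w$, and the Cauchy-Schwarz inequality for the mixed term. \hfill$\square$

\medskip
We finally recall the standard measure of time stability \cite{Riley}. Let $c^m_l$ be equal to $1/m$, $-2/m$, $1/m$ for integers $l$ in $(0,m]$, $(m,2m]$, $(2m,3m]$ respectively, and zero otherwise. The \emph{time deviation} of a sequence of errors $e_j$ is defined by
$$
Z_{j,m}=\sum_lc^m_le_{j+l},\qquad
\sigma^2(m,n)=\frac1{6(n-3m+1)}\sum_{j=0}^{n-3m}\E[Z_{j,m}^2],
$$
and $\sigma(m)=\limsup_{n\to\infty}\sigma(m,n)$.

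\begin{lemma}
\label{lem:LP}
If $n\geq6\cdot2^K$ then $\displaystyle\sum_{k=0}^K\sigma^2(2^k,n)\leq\frac Cn\sum_{j=1}^n\E[e_j^2]$.
\end{lemma}
{\em Proof:} For $|\nu|\leq\pi$ the Fourier transform of $c^m$ has modulus
$$
\frac{|1-e^{im\nu}|^3}{m|1-e^{i\nu}|}\leq\min\Big\{(m\nu)^2,\frac{4\pi}{m|\nu|}\Big\}.
$$
The sum of its squares over $m=2^k$ is bounded uniformly in $\nu$. Apply Parseval's identity to $e_1,\dots,e_n$, extended by zero, and use $n-3m+1\geq n/2$. \hfill$\square$

\section{Quantum estimation theory}
\label{sec:est}

\subsection{A multiscale Cram\'er-Rao inequality}

Let $\xi\in\mathbb R^n$ have independent centered Gaussian coordinates of variance $1/J$. We say that a family of unit vectors $\varphi(\xi)$ in a separable Hilbert space has \emph{bandwidth} $W$ if it is a finite sum
$$
\varphi(\xi)=\sum_\nu e^{-i\nu\cdot\xi}\varphi_\nu,\qquad\nu\in[\lambda,\lambda+W]^n .
$$
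Consider a complete binary tree whose leaves are distinct coordinates of $\mathbb R^n$, and write $|a|$ for the depth of a node $a$. To each inner node we attach a vector $v_a\in\mathbb R^n$ such that
\begin{equation}
\label{sep}
\begin{aligned}
&v_a\leq-\tfrac12&&\text{on the leaves under the left child of }a,\\
&v_a\geq\tfrac12&&\text{on the leaves under the right child of }a .
\end{aligned}
\end{equation}
The next theorem bounds the errors of estimates of $v_a\cdot\xi$. Fisher information controls sums of inverse variances. The theorem controls a sum of inverse standard deviations, and this is the origin of the third power in Eq.~(\ref{intro:log}).

\begin{thm}
\label{thm:CR}
Let $\varphi(\xi)$ have bandwidth $W$. For each inner node let $X_a$ be a self-adjoint operator, and put $\varepsilon_a^2=\E\|(X_a-v_a\cdot\xi)\varphi(\xi)\|^2$. Then
$$
\sum_a\frac{2^{-|a|}}{\varepsilon_a}\leq32\,(W+\sqrt J).
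$$
\end{thm}
{\em Proof:} Let $q$ be the density of $\xi$ and put $\Psi=\sqrt q\,\varphi$. Let $p\in\mathbb R^n$ be a random vector with density $\|\hat\Psi(p)\|^2$, where the hat denotes the unitary Fourier transform with kernel $e^{ip\cdot\xi}$. Define $F_i(p)=p_i$ at a leaf $i$. At an inner node with left child $a_-$ and right child $a_+$ define
\begin{equation}
\label{rec}
G_a=F_{a_+}-F_{a_-},\qquad F_a=\tfrac12(F_{a_+}+F_{a_-})+\tfrac18|G_a| .
\end{equation}
Thus $F_a$ is $5/8$ of the larger of $F_{a_\pm}$ plus $3/8$ of the smaller. It depends only on the leaves under $a$, it is nondecreasing in each of them, and it increases by $h$ when they all increase by $h$. Unfolding the recursion gives
$$
\Theta(p):=F_{\mathrm{root}}(p)-(\text{mean of $p$ over the leaves})=\frac18\sum_a2^{-|a|}|G_a(p)| .
$$
We estimate $\E[\Theta(p)]$ from both sides.

\emph{Lower bound.} For $h>0$ the vector $\Psi_h=e^{ih(X_a-v_a\cdot\xi)}\Psi$ satisfies $\|\Psi_h-\Psi\|\leq h\varepsilon_a$. The unitary $e^{ihX_a}$ does not depend on $\xi$, so $\|\hat\Psi_h\|^2$ is the density of $p+hv_a$. The laws of $p$ and $p+hv_a$ therefore differ by at most $h\varepsilon_a$ on any event. By Eq.~(\ref{sep}) we have $G_a(p+hv_a)\geq G_a(p)+h$, and so
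$$
\Prob\big(G_a(p)>-\tfrac h2\big)\leq\Prob\big(G_a(p+hv_a)>\tfrac h2\big)\leq\Prob\big(G_a(p)>\tfrac h2\big)+h\varepsilon_a .
$$
Hence $\Prob(|G_a|<y)\leq2y\varepsilon_a$ for all $y>0$. This gives $\E|G_a|\geq1/(4\varepsilon_a)$, and
$$
\E[\Theta(p)]\geq\frac1{32}\sum_a\frac{2^{-|a|}}{\varepsilon_a}.
$$

\emph{Upper bound.} Let $p^0$ have the density $|\widehat{\sqrt q}|^2$. Its coordinates are independent Gaussians of variance $J/4$. For $y\geq0$ split $\sqrt q=f_1+f_2$, with $\hat f_1$ vanishing outside $\{\Theta\leq y\}$ and $\hat f_2$ vanishing outside $\{\Theta>y\}$. For $\nu\in[\lambda,\lambda+W]^n$ we have $\Theta(p+\nu)\leq\Theta(p)+W$, so $\widehat{f_1\varphi}$ vanishes on $\{\Theta>y+W\}$. Since $\|\varphi(\xi)\|=1$,
$$
\Prob(\Theta(p)>y+W)\leq\|f_2\varphi\|^2=\|f_2\|^2=\Prob(\Theta(p^0)>y).
$$
Thus $\E[\Theta(p)]\leq W+\E[\Theta(p^0)]$.

The variables $F_a(p^0)$ at a height $d$ above the leaves are independent and identically distributed. Let $s_d$ be their standard deviation. At height $d+1$ we have $\E[G_a(p^0)^2]=2s_d^2$, and Eq.~(\ref{rec}) gives
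$$
s_{d+1}\leq\frac{s_d}{\sqrt2}+\frac{\sqrt2}8s_d=\frac{5\sqrt2}8s_d,\qquad s_0=\frac{\sqrt J}2 .
$$
As $5\sqrt2/8<0.9$, we get $\E[\Theta(p^0)]\leq\frac{\sqrt2}8\sum_ds_d\leq\sqrt J$. \hfill$\square$

\subsection{The cost of estimating a sum}

Let $\theta_1,\dots,\theta_M$ be independent, with zero mean and finite variance. A system starts in a fixed state and undergoes, in this order, $V_0,\Phi_{1,\theta_1},V_1,\dots,\Phi_{M,\theta_M},V_M$, where the $V_s$ are unitaries and the $\Phi_{s,\theta}$ are channels. Then a bounded observable $R$ is measured, with outcome $r$. Writing $\Phi^*$ for the Heisenberg picture, we put
\begin{equation}
\label{BV}
B_s(A)=\E[\Phi^*_{s,\theta_s}(A)],\qquad\cV_s(A)=\E[\Phi^*_{s,\theta_s}((A-\theta_s)^2)]-B_s(A)^2 .
\end{equation}

\begin{lemma}
\label{lem:tele}
Define $A_M=V_M^*RV_M$ and $A_{s-1}=V_{s-1}^*B_s(A_s)V_{s-1}$, so that $\|A_s\|\leq\|R\|$. Let $\rho_s$ be the mean state entering the $s$-th channel. Then for every constant $a$,
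$$
\E\Big[\Big(r-a-\sum_s\theta_s\Big)^2\Big]\geq\sum_{s=1}^M\tr\big(\rho_s\cV_s(A_s)\big).
$$
\end{lemma}
{\em Proof:} Let $a_s=a+\theta_1+\dots+\theta_s$. Let $m_s$ be the mean of $(A_s-a_s)^2$ in the state just before $V_s$, averaged over the $\theta$'s. The left hand side is $m_M$. For any number $y$,
$$
\E[\Phi^*_{s,\theta_s}((A-\theta_s-y)^2)]=\cV_s(A)+(B_s(A)-y)^2 .
$$
The variable $\theta_s$ is independent of $a_{s-1}$ and of the state entering the $s$-th channel. Hence $m_s=\tr(\rho_s\cV_s(A_s))+m_{s-1}$, and $m_0\geq0$. \hfill$\square$

\section{Atomic clocks with a quantum memory}
\label{sec:model}

The reference has a finite dimensional Hilbert space $\cH$ and a Hamiltonian $H$ of spectral width $W>0$. It decoheres with a generator
$$
\cL(\rho)=\sum_\mu\big(L_\mu\rho L_\mu^*-\tfrac12\{L_\mu^*L_\mu,\rho\}\big)
$$
that commutes with $[H,\cdot\,]$. During a free evolution of length $\delta$, in which $x$ changes by $\theta$, the reference undergoes the channel
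\begin{equation}
\label{channel}
\Phi_{\delta,\theta}(\rho)=e^{\delta\cL}\big(e^{-i\theta H}\rho\,e^{i\theta H}\big).
\end{equation}

\begin{definition}[Clock]
A clock with reading interval $\tau$ consists of
\begin{itemize}
\item a separable Hilbert space $\cM$, the memory, and an initial unit vector in $\cH\otimes\cM$;
\item a locally finite set of control times containing all $j\tau$, $j\geq0$, and a unitary on $\cH\otimes\cM$ for each control time;
\item commuting self-adjoint operators $R_1,R_2,\dots$ on $\cM$, where $R_j$ commutes with all controls later than $j\tau$.
\end{itemize}
Between controls the reference evolves by Eq.~(\ref{channel}) and the memory is at rest. The reading $r_j$ is the outcome of measuring $R_j$ after the control at $j\tau$, and the error is $e_j=x(j\tau)-r_j$.
\end{definition}

Measurements, resets and adaptive choices are included by dilation, with their records kept in $\cM$. Feedback on the oscillator is included too, since shifting its time by a known amount $y$ is equivalent to the control $e^{-iyH}$. The schedule of controls does not presuppose a better clock. One may regard $t$ as the time shown by the oscillator and $t+x(t)$ as the true time, and for $\cL=0$ Eq.~(\ref{channel}) is then exact.

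\subsection{The dyadic clock}

All our upper bounds use one construction. We measure time intervals in units of $\tau$. Consider the intervals $[i2^k,(i+1)2^k)$ with $i\geq1$, $k\geq0$, together with $[0,1)$. An interval of length $2^k$ has level $k$. A point of $[2^l,2^{l+1})$ lies in $l+1$ of these intervals.

For $2^l\leq j<2^{l+1}$ let $\cT_j$ be the following partition of $[0,j)$. It contains the \emph{initial} intervals $[0,1),[1,2),[2,4),\dots,[2^{l-1},2^l)$. They are followed by one interval for each nonzero binary digit of $j-2^l$, in order of decreasing length. So $\cT_j$ has at most $2l+1$ elements.

Fix $u_0>0$ and numbers $h_I>0$ with $\sum_{I\ni t}h_I\leq u_0$ for all $t$. For every interval $I$ the memory holds a pointer with momentum $p_I$ and position $Q_I=i\partial/\partial p_I$. Its initial wave function is
$$
f_I(p_I)=h_I^{-1/2}\cos\frac{\pi p_I}{2h_I},\qquad|p_I|\leq h_I,
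$$
and zero elsewhere. The readings are $R_j=\sum_{I\in\cT_j}Q_I$.

Each reading interval is divided into equal steps. In a step $s$ let $u$ be the sum of $p_I$ over the intervals containing the step, so that $|u|\leq u_0$. The reference and a fresh ancilla are prepared in a state $V(u)\psi$, by an operation controlled coherently by $u$. They evolve freely, a unitary $\tilde V(u)$ is applied, and they are swapped into an unused part of the memory. Both $V$ and $\tilde V$ are unitary and continuously differentiable in norm.

Let $\delta$ be the length of the step, $\theta_s$ the increment of $x$, and $S$ a Stinespring isometry of $e^{\delta\cL}$. The step leaves behind the vector $e^{-iu\theta_s}\chi_s(u)$, where
$$
\chi_s(u)=e^{iu\theta_s}\,\tilde V(u)\,S\,e^{-i\theta_sH}V(u)\psi .
$$
The factor $e^{-iu\theta_s}$ moves every active pointer by exactly $\theta_s$. The dependence of $\chi_s$ on $u$ is an error, which we measure by
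$$
b_s=\mathrm{Im}\langle\chi_s,\chi_s'\rangle,\qquad d_s=\|\chi_s'\|^2-b_s^2,\qquad
\Delta_j=\sup\E\Big[\sum_sd_s+\Big(\sum_sb_s\Big)^2\Big].
$$
The sums run over the steps before the $j$-th reading. The supremum is over all choices of one number $u\in[-u_0,u_0]$ for each reading interval.

\begin{lemma}
\label{lem:dyadic}
For all real $a_1,\dots,a_n$ the dyadic clock satisfies
\begin{equation}
\label{dy1}
\Big\|\sum_ja_je_j\Big\|_{L^2}\leq\Bigg(\sum_I\frac{\pi^2}{4h_I^2}\Big(\sum_{j:\,I\in\cT_j}a_j\Big)^2\Bigg)^{1/2}+\sum_j|a_j|\sqrt{\Delta_j}.
\end{equation}
Moreover $\E[e_j|x]$ is the average of $\sum_sb_s$ over the initial distribution of the momenta. The $h_I$ can be chosen so that for all $j$,
\begin{equation}
\label{dy2}
\|e_j\|_{L^2}\leq C\,\frac{\log^{3/2}(2j)}{u_0}+\sqrt{\Delta_j}.
\end{equation}
\end{lemma}
{\em Proof:} Only finitely many pointers are used before the $n$-th reading. Let $f$ be the product of their wave functions and $\chi=\bigotimes_s\chi_s$. Given $x$, the state at the $n$-th reading is $e^{-i\sum p_Ix_I}f\chi$, where $x_I$ is the increment of $x$ over the elapsed part of $I$. Applying $R_j-x(j\tau)=\sum_{I\in\cT_j}(Q_I-x_I)$ gives the same phase factor times
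$$
i\sum_{I\in\cT_j}(\partial_If)\,\chi+if\sum_s\partial_s\chi .
$$
Here $\partial_s$ replaces the factor $\chi_s$ by $\chi_s'$. Every step before the $j$-th reading occurs exactly once, because $\cT_j$ is a partition.

The functions $\partial_If$ are orthogonal to each other and to $f$, with squared norms $\pi^2/(4h_I^2)$. Since $\langle\chi_s,\chi_s'\rangle=ib_s$, we have $\|\sum_s\partial_s\chi\|^2=\sum d_s+(\sum b_s)^2$. The triangle inequality gives Eq.~(\ref{dy1}), and the scalar product with $f\chi$ gives the conditional mean. For Eq.~(\ref{dy2}) take $h_{[0,1)}=u_0$, and $h_I=u_0/(l+1)$ for $I\subset[2^l,2^{l+1})$. \hfill$\square$

\subsection{A clock without decoherence}

In this subsection $\cL=0$. We begin with a finite time form of the sum rule, valid for any Hamiltonian.

\begin{proposition}
\label{prop:sum}
Let $\tau\geq\tau_0$ and $n\geq6\cdot2^K$. Then every clock satisfies
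$$
\sum_{k=0}^K\frac1{\sigma(2^k,n)}\leq C\,W .
$$
\end{proposition}
{\em Proof:} Apply Lemma~\ref{lem:kicks} with a fixed ramp. By Eq.~(\ref{tau0}) we have $J\leq CW^2$. The state at time $n\tau$ is obtained by alternating the controls with the operators $e^{-i\theta_sH}$, where
$$
\theta_s=\sum_i\xi_ig_{is}+\tilde\theta_s,\qquad g_{is}\geq0,\qquad\sum_sg_{is}=1 .
$$
Here $g_{is}$ and $\tilde\theta_s$ are the increments of $g(t/\tau-i)$ and of $\tilde x$. We regard this state, as a function of $\tilde x$, as a unit vector $\varphi(\xi)$ in the $L^2$ space of the law of $\tilde x$ with values in $\cH\otimes\cM$. Insert the spectral decomposition of $H$ in each step. This writes $\varphi(\xi)$ as a finite sum of terms $e^{-i\nu\cdot\xi}\varphi_\nu$ in which every $\nu_i$ is a convex combination of eigenvalues. So $\varphi$ has bandwidth $W$.

Since $x(l\tau)=\sum_{i<l}\xi_i+\tilde x(l\tau)$, the variable $Z_{j,m}$ is the outcome of $v\cdot\xi-X$, where
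$$
X=\sum_lc^m_l\big(R_{j+l}-\tilde x((j+l)\tau)\big),\qquad v_{j+s}=-\sum_{l\leq s}c^m_l .
$$
As a function of $s$, the entry $v_{j+s}$ interpolates linearly between the values $0,-1,1,0$ at $s=0,m,2m,3m$. In particular it is at most $-1/2$ on $[m/2,5m/4]$ and at least $1/2$ on $[7m/4,5m/2]$.

We build a tree whose inner nodes are pairs $(j,m)$, with $m$ a power of two. For $m\geq4$ the children of $(j,m)$ are $(j+m/2,m/4)$ and $(j+7m/4,m/4)$. For $m=1,2$ they are the leaves $j+m$ and $j+2m$. By induction the leaves under $(j,m)$ lie in $[j,j+3m)$. Hence they are distinct and Eq.~(\ref{sep}) holds. Theorem~\ref{thm:CR} applies, with $\varepsilon_{(j,m)}^2=\E[Z_{j,m}^2]$.

Take the root $(j,M)$ with $M\leq2^K$, and average the inequality over $0\leq j\leq n-3M$. Each node of scale $m$ is thereby moved through at least half of the positions $0,\dots,n-3m$. The average of its $\varepsilon^2$ is thus at most $12\sigma^2(m,n)$. The weights $2^{-|a|}$ at each depth add up to one, and Jensen's inequality gives
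$$
\sum_{m=M,\,M/4,\,M/16,\dots}\frac1{\sqrt{12}\,\sigma(m,n)}\leq32(W+\sqrt J).
$$
Use this for $M=2^K$ and, if $K\geq1$, for $M=2^{K-1}$. \hfill$\square$

\medskip
For the converse we transfer the increments of $x$ to the pointers almost without error. This is possible because three energy levels support a family of states whose mean energy varies while the energy variance stays constant.

\begin{lemma}
\label{lem:transfer}
For $N\geq2$ two level atoms and $u_0=W/6$, the steps of the dyadic clock can be chosen so that $\Delta_j\leq W^{-2}$ for all $j$.
\end{lemma}
{\em Proof:} Put $\Omega=\omega\lfloor N/2\rfloor\geq W/3$. After adding a constant to $H$ there are unit eigenvectors $\ket-,\ket0,\ket+$ with eigenvalues $-\Omega,0,\Omega$. We work in their span. For $y=u/\Omega\in[-\frac12,\frac12]$ let
$$
\psi_u=\sqrt{\tfrac14+\tfrac{y^2-y}2}\,\ket-+\sqrt{\tfrac12-y^2}\,\ket0+\sqrt{\tfrac14+\tfrac{y^2+y}2}\,\ket+ .
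$$
The three weights are at least $1/8$ and add up to one. The mean energy is $u$ and the variance is $\Omega^2/2$. Hence $\psi_u^\perp=\sqrt2\,(H-u)\psi_u/\Omega$ is a real unit vector orthogonal to $\psi_u$.

Let $V(u)$ be the rotation taking $\ket0$ to $\psi_u$ and $\ket+$ to $\psi^\perp_u$. Choose $\psi=\ket0$ and $\tilde V=V^*$. With $H_u=V^*HV-u$ and $\phi_r=e^{-irH_u}\ket0$ we have
$$
\chi_s=\phi_{\theta_s},\qquad H_u\ket0=\frac\Omega{\sqrt2}\ket+ .
$$
The last vector does not depend on $u$, so $H_u'\ket0=0$. Moreover $\|H_u'\|\leq C$, because $H_u/\Omega$ is a fixed smooth function of $y$. Duhamel's formula gives
\begin{equation}
\label{duhamel}
\phi_\theta'=-i\int_0^\theta e^{-i(\theta-r)H_u}H_u'\phi_r\,\mathrm dr,\qquad
\langle\phi_\theta,\phi_\theta'\rangle=-i\int_0^\theta\langle\phi_r,H_u'\phi_r\rangle\,\mathrm dr .
\end{equation}
In both integrands every $\phi_r$ may be replaced by $\phi_r-\ket0$, whose norm is at most $|r|W$. Therefore, uniformly in $u$,
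$$
d_s\leq CW^2\theta_s^4,\qquad|b_s|\leq CW^2|\theta_s|^3 .
$$
By Lemma~\ref{lem:inc} we can make the steps in the $i$-th reading interval so short that, over this interval, $\E[\sum d_s]\leq2^{-i-1}W^{-2}$ and $\|\sum b_s\|_{L^2}\leq2^{-i-1}W^{-1}$. Now sum over $i\geq1$. \hfill$\square$

\medskip
We can now describe all attainable stability curves.

\begin{thm}[Sum rule]
\label{thm:sum}
Consider $N\geq2$ atoms without decoherence, and let $\tau\geq\tau_0$.
\begin{enumerate}
\item[(a)] Every clock satisfies $\sum_{k\geq0}1/\sigma(2^k)\leq CN\omega$.
\item[(b)] If positive numbers $s_k$ satisfy $\sum_{k\geq0}1/s_k\leq N\omega$, then there is a clock with $\sigma(2^k)\leq Cs_k$ for all $k$.
\end{enumerate}
The constant depends neither on $N$, nor on $\tau$, nor on the noise.
\end{thm}
{\em Proof:} For (a) let $n\to\infty$ and then $K\to\infty$ in Proposition~\ref{prop:sum}.

For (b) use the steps of Lemma~\ref{lem:transfer}, and give the pointers of level $k$ the width
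$$
h_k=\frac1{72}\sum_{l\geq0}\frac{2^{-|k-l|/4}}{s_l}.
$$
Then $\sum h_k\leq W/6$, and $h_k^{-2}\leq C2^{|k-l|/2}s_l^2$ for all $k,l$. Fix $m=2^l$ and $n\geq6m$. By Eq.~(\ref{dy1}),
$$
\E[Z_{j,m}^2]\leq C\sum_I\frac{c_I(j)^2}{h_I^2}+\frac C{W^2},\qquad c_I(j)=\sum_{i:\,I\in\cT_i}c^m_{i-j}.
$$
The set $\{i:I\in\cT_i\}$ is a half-line if $I$ is initial. For any other $I$ of level $k$ it is empty or consists of $2^k$ consecutive integers. The entries of $c^m$ add up to zero, so $c_I(j)\neq0$ for at most $6m$ values of $j$. We always have $|c_I(j)|\leq4$, and $|c_I(j)|\leq2^{k+1}/m$ unless $I$ is initial.

Only intervals $I\subset[0,n)$ contribute to $\sigma(m,n)$. At level $k$ there are at most $n2^{-k}$ of them, and at most two are initial. Consequently
$$
\sigma^2(m,n)\leq C\sum_k\frac{2^{-|k-l|}}{h_k^2}+\frac{Cm}n\sum_{k\leq\log n}\frac1{h_k^2}+\frac C{W^2}.
$$
The first term is at most $Cs_l^2$. The second is $O(n^{-1/2})$ as $n\to\infty$. The third is at most $Cs_l^2$, because $1/s_l\leq W$. \hfill$\square$

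\medskip
For instance, no clock has $\sigma(m)=O(\log m)$, while $\sigma(m)=O(\log^{1+\epsilon}m)$ is possible for every $\epsilon>0$.

\begin{thm}[Growth of the clock time error]
\label{thm:log}
Consider $N\geq2$ atoms without decoherence, and let $\tau\geq\tau_0$. Every clock satisfies
$$
\frac1n\sum_{j=1}^n\E[e_j^2]\geq c\,\frac{\log^3n}{(N\omega)^2}\qquad\text{for all }n\geq6,
$$
and there is a clock with
$$
\E[e_j^2]\leq C\,\frac{\log^3(2j)}{(N\omega)^2}\qquad\text{for all }j\geq1 .
$$
\end{thm}
{\em Proof:} Let $K=\lfloor\log(n/6)\rfloor$. H\"older's inequality gives
$$
(K+1)^3\leq\Big(\sum_{k=0}^K\frac1{\sigma(2^k,n)}\Big)^2\,\sum_{k=0}^K\sigma^2(2^k,n).
$$
The lower bound follows from Proposition~\ref{prop:sum} and Lemma~\ref{lem:LP}. The upper bound is Eq.~(\ref{dy2}) together with Lemma~\ref{lem:transfer}. \hfill$\square$

\begin{remark}
A run of $n$ readings needs only $O(\log n)$ pointers to be coherent at any moment, since the used atomic states may be discarded. For white noise, $\tau=\tau_0$ and $M$ steps per reading, the proof of Lemma~\ref{lem:transfer} gives $\Delta_n\leq Cn^2/(MW^2)$. So $M=n^2$ suffices.
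\end{remark}

\subsection{A clock with decoherence}

We return to a general $\cL$ and write
$$
\cD A=i[H,A],\qquad\cE(A)=\sum_\mu[A,L_\mu]^*[A,L_\mu]+D(\cD A-1)^2 .
$$
The constant $\Lambda$ of Eq.~(\ref{Lambda}) is the infimum of $\langle\psi,\cE(A)\psi\rangle$ on $\cH\otimes\cH$ subject to $\langle\psi,(\cD A)\psi\rangle=1$. We will use Lindblad's identity
\begin{equation}
\label{lind}
\cL^*(A^2)-\{A,\cL^*(A)\}=\sum_\mu[A,L_\mu]^*[A,L_\mu].
\end{equation}

\begin{lemma}
\label{lem:E}
Let $\rho$ be a state and $A$ a bounded observable on $\cH\otimes\cM$, and put $\kappa=\tr(\rho\,\cD A)$. Then $\tr(\rho\,\cE(A))\geq\Lambda\kappa^2+D(1-\kappa)^2$.
\end{lemma}
{\em Proof:} By enlarging $\cM$ we may assume that $\rho$ is a pure state $\psi$, and that $P\psi=\psi$ for a projection $P$ on $\cM$ of rank $\dim\cH$. For $Y$ acting on $\cH$ we have $[PAP,Y]\psi=P[A,Y]\psi$. Replacing $A$ by $PAP$ thus preserves $\kappa$ and does not increase the left hand side, so we may take $\cM=\cH$. Now
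$$
\langle\psi,\cE(A)\psi\rangle-D(1-\kappa)^2=\sum_\mu\|[A,L_\mu]\psi\|^2+D\|(\cD A-\kappa)\psi\|^2 .
$$
The right hand side is nonnegative and homogeneous of degree two in $A$, and it is at least $\Lambda$ when $\kappa=1$. \hfill$\square$

\begin{thm}[Optimal diffusion coefficient]
\label{thm:dec}
Put $\Lambda_*=\Lambda$ if $z\neq0$, and $\Lambda_*=\Lambda D/(\Lambda+D)$ if $z=0$. For any $\tau>0$,
$$
\inf_{\mathrm{clocks}}\ \liminf_{j\to\infty}\frac{\E[e_j^2]}{j\tau}=\inf_{\mathrm{clocks}}\ \limsup_{j\to\infty}\frac{\E[e_j^2]}{j\tau}=\Lambda_* .
$$
\end{thm}
{\em Proof of the lower bound:} Fix $t=j\tau$ with $\E[e_j^2]<\infty$. We derive a bound at this time for bounded $R_j$. It extends to all $R_j$ by truncation, since $r_j\in L^2$. By inserting trivial controls we can make the lengths $\delta_s$ of the steps as small as we like.

Condition on $z$, and let $z_s$ be its increments. We count $e^{-iz_sH}$ as a part of the preceding control, and apply Lemma~\ref{lem:tele} to the increments of $w$, with $a=z(t)$. Put $\mathcal G=\cL^*+\frac D2\cD^2$. For a centered Gaussian $\theta$ of variance $D\delta$,
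$$
\E[\Phi^*_{\delta,\theta}]=e^{\delta\mathcal G},\qquad\E[\theta\,\Phi^*_{\delta,\theta}]=D\delta\,\cD e^{\delta\mathcal G}.
$$
Using Eq.~(\ref{lind}) and $\cD^2(A^2)-\{A,\cD^2A\}=2(\cD A)^2$ we find
$$
B_s(A)=A+O(\delta_s),\qquad\cV_s(A)=\delta_s\cE(A)+O(\delta_s^2),
$$
uniformly for $\|A\|\leq\|R_j\|$. Put $\kappa_s=\tr(\rho_s\cD A_s)$, which is a function of $z$. Lemmas~\ref{lem:tele} and \ref{lem:E} give
\begin{equation}
\label{low}
\E[e_j^2]\geq\sum_s\delta_s\,\E\big[\Lambda\kappa_s^2+D(1-\kappa_s)^2\big]-o(1)
\end{equation}
as the steps shrink. The bracket is at least $\Lambda D/(\Lambda+D)$ when $D>0$, and this settles the case $z=0$.

Let $z\neq0$. We show that the $\kappa_s$ must then be close to one on average. Choose a ramp with $g'\leq1+\epsilon$. By Lemma~\ref{lem:kicks} for $z$, with a single kick of length $t$, we may write $z=\xi g(\cdot/t)+\tilde z$ with $J=C_g/\E[z(t)^2]$. The increments $g_s$ of $g(\cdot/t)$ satisfy $\sum g_s=1$ and $0\leq g_s\leq(1+\epsilon)\delta_s/t$.

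For each $s$ the mean reading $\bar r=\E[r_j|z]$ equals $\tr(\rho_sB_s(A_s))$. In this expression $z_s$ enters only through the rotation of $\rho_s$ by $e^{-iz_sH}$. Hence $\partial\bar r/\partial z_s=\kappa_s+O(\delta_s)$, and
$$
\bar\kappa:=\E[\partial_\xi\bar r]=\sum_sg_s\,\E[\kappa_s]+o(1).
$$
Eq.~(\ref{low}) and Jensen's inequality now give $(1+\epsilon)\E[e_j^2]\geq t\Lambda\bar\kappa^2$. On the other hand $\E[e_j|z]=z(t)-\bar r$, and Gaussian integration by parts gives
$$
|1-\bar\kappa|=J\,|\E[\xi e_j]|\leq\big(J\,\E[e_j^2]\big)^{1/2}.
$$
Together,
$$
(1+\epsilon)\frac{\E[e_j^2]}t\geq\Lambda\Big(1-\sqrt{J\,\E[e_j^2]}\Big)_+^2 .
$$
Since $z$ consists of components with $\alpha>-1$, we have $tJ\to0$ as $t\to\infty$. Along any sequence on which $\E[e_j^2]/t$ stays bounded, the right hand side tends to $\Lambda$. Finally let $\epsilon\to0$.

\medskip\noindent
{\em Proof of the upper bound:} Choose $\psi$ and $A$ with $\langle\psi,(\cD A)\psi\rangle=1$ and $\langle\psi,\cE(A)\psi\rangle\leq\Lambda+\epsilon$. Shift $H$ so that $\langle\psi,H\psi\rangle=0$. The function $y\mapsto\langle\psi,e^{-iyA}He^{iyA}\psi\rangle$ vanishes at zero and has derivative one there. Let $y(u)$ be its inverse on a small interval $|u|\leq u_0$.

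We use the dyadic clock with $V(u)=e^{iy(u)A}$ and, for the moment, $\tilde V=V^*$. Put
$$
H_u=V^*HV-u,\qquad S_u=V^*SV,\qquad\phi_\theta=e^{-i\theta H_u}\psi,
$$
so that $\chi_s=S_u\phi_{\theta_s}$. By construction $\langle\psi,H_u\psi\rangle=0$ for all $u$, and hence $\langle\psi,H_u'\psi\rangle=0$. From $S_u'=iy'V^*(SA-AS)V$, $S^*AS=e^{\delta\cL^*}(A)$ and Eq.~(\ref{lind}) we get
\begin{align*}
S_u^*S_u'&=-i\delta y'\,V^*\cL^*(A)V+O(\delta^2),\\
(S_u')^*S_u'&=\delta y'^2\sum_\mu V^*[A,L_\mu]^*[A,L_\mu]V+O(\delta^2).
\end{align*}
We combine this with Eq.~(\ref{duhamel}). Up to errors $O(\delta^2+\delta|\theta_s|+|\theta_s|^3)$, uniform in $u$,
\begin{align*}
\|\chi_s'\|^2&=\delta y'^2\sum_\mu\|[A,L_\mu]V\psi\|^2+\theta_s^2\|H_u'\psi\|^2,\\
b_s&=\delta\beta_1(u)+\theta_s^2\beta_2(u),
\end{align*}
with smooth real functions $\beta_1,\beta_2$. The term of $b_s$ linear in $\theta_s$ is absent because $\langle\psi,H_u'\psi\rangle=0$.

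Now multiply $\tilde V(u)$ by the phase $\exp(-i\delta\int_0^u(\beta_1+D\beta_2))$. This leaves $d_s$ unchanged and subtracts $\delta(\beta_1+D\beta_2)$ from $b_s$. By Lemma~\ref{lem:inc}, over one reading interval and uniformly in $u$, we have $\sum b_s\to0$ in $L^2$ and
$$
\E\Big[\sum d_s\Big]\leq\tau\Big(y'^2\sum_\mu\|[A,L_\mu]V\psi\|^2+D\|H_u'\psi\|^2\Big)+o(1)
$$
as $\delta\to0$. At $u=0$ we have $y'=1$ and $H_u'=\cD A-1$, so the bracket equals $\langle\psi,\cE(A)\psi\rangle$. For small $u_0$ it is at most $\Lambda+2\epsilon$.

Choose the steps in successive reading intervals so that the $o(1)$ terms and the $L^2$ norms of $\sum b_s$ are summable. Then $\Delta_j\leq(\Lambda+2\epsilon)j\tau+O(1)$, and Eq.~(\ref{dy2}) gives $\limsup\E[e_j^2]/(j\tau)\leq\Lambda+2\epsilon$.

If $z=0$, we also multiply the readings by $\kappa=D/(\Lambda+D)$. The error becomes $(1-\kappa)x(j\tau)+\kappa e_j$. By Lemma~\ref{lem:dyadic}, $\E[e_j|x]$ is bounded in $L^2$, so the mixed term in the mean square is $O(\sqrt j)$. Since $(1-\kappa)^2D+\kappa^2\Lambda=\Lambda_*$, the proof is complete. \hfill$\square$

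\begin{example}
\label{ex}
Let $H=\frac\omega2\sum_{\mu=1}^N\sigma_z^{(\mu)}$. For dephasing, $L_\mu=\sqrt{\gamma/2}\,\sigma_z^{(\mu)}$, we have $\Lambda=2\gamma/(N\omega^2)$ for every $D$. For spontaneous emission, $L_\mu=\sqrt\gamma\,\sigma_-^{(\mu)}$, and $D=0$ we have $\Lambda=\gamma/(4N\omega^2)$.
\end{example}
{\em Proof:} In the two cases $H=\omega(2\gamma)^{-1/2}\sum L_\mu$ and $H=(\omega/\gamma)\sum L_\mu^*L_\mu+const$. Inserting this into the constraint and using the Cauchy-Schwarz inequality gives the lower bounds. For dephasing, equality holds for $A=(N\omega)^{-1}\sum\sigma_y^{(\mu)}$ and all spins along the $x$ axis.

For emission, take one atom with levels $e,g$ and an ancilla qubit. Put $\psi=\cos a\ket{e0}+\sin a\ket{g1}$ and $\psi^\perp=\sin a\ket{e0}-\cos a\ket{g1}$. The observable $A=i(\ket\psi\bra{\psi^\perp}-\ket{\psi^\perp}\bra\psi)/(\omega\sin2a)$ satisfies the constraint and costs $\gamma/(4\omega^2\cos^2a)$. Take $N$ copies of the state, average their observables, and let $a\to0$. \hfill$\square$

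\begin{remark}
Variational problems of the type (\ref{Lambda}) govern the growth of the Fisher information under Markovian noise \cite{DCS,ZJ,WL}, and the values in Example~\ref{ex} are the known limits for a perfect oscillator. For purely white noise and a single reading, the Gaussian identity of \cite{MFD} relates our cost to such a Fisher information. The point of Theorem~\ref{thm:dec} is that the optimum is reached at all readings of one run, even when the oscillator frequency wanders without bound.
\end{remark}

\section{A fixed interrogation time}
\label{sec:cycle}

We now allow controls only at the multiples of $T=\tau$, and we take white noise, $z=0$. Let $B(A)$ and $\cV(A)$ be given by Eq.~(\ref{BV}) for the channel $\Phi_{T,\theta}$, with $\theta$ a centered Gaussian of variance $DT$. Put
$$
\Lambda_T=\frac1T\inf_{\psi,A}\langle\psi,\cV(A)\psi\rangle ,
$$
where $\psi$ is a unit vector and $A$ a bounded observable of the reference and an arbitrary ancilla. With $S_\theta=Se^{-i\theta H}$, expanding the square shows that for any bounded observable $B'$,
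\begin{equation}
\label{square}
\E\|((A-\theta)S_\theta-S_\theta B')\psi\|^2=\langle\psi,\cV(A)\psi\rangle+\|(B(A)-B')\psi\|^2 .
\end{equation}

\begin{thm}
\label{thm:cycle}
Every clock with cycle time $T$ satisfies $\E[e_j^2]\geq\Lambda_T\,jT$ for all $j$. For every $\epsilon>0$ there is such a clock with $\limsup_j\E[e_j^2]/(jT)\leq\Lambda_T+\epsilon$.
\end{thm}
{\em Proof:} The lower bound is Lemma~\ref{lem:tele}, after truncating $R_j$ and purifying $\rho_s$.

For the upper bound fix $\psi$ and $A$. Use the dyadic clock with one step per reading, $V(u)=e^{iuB(A)}$ and $\tilde V(u)=e^{-iuA}$. Put $\psi_u=V(u)\psi$. By Eq.~(\ref{square}),
$$
\E\|\chi_s'\|^2=\langle\psi_u,\cV(A)\psi_u\rangle,\qquad b_s=\langle\psi_u,(\theta_s-\Phi^*_{T,\theta_s}(A)+B(A))\psi_u\rangle .
$$
The $b_s$ are independent and have zero mean. Therefore $\Delta_j\leq j\sup_{|u|\leq u_0}\langle\psi_u,\cV(A)\psi_u\rangle$. Apply Eq.~(\ref{dy2}) with $u_0$ small. \hfill$\square$

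\begin{corollary}
\label{cor}
For $N\geq 1$ atoms without decoherence, and a phase variance per cycle $v=\omega^2DT\leq1$,
$$
c\sqrt v\,\exp\Big(-\frac{\pi^2}{2v}\Big)\leq\omega^2T\Lambda_T\leq C\exp\Big(-\frac{\pi^2}{2v+4/N}\Big).
$$
\end{corollary}
{\em Proof:} We put $\omega=1$. By Eq.~(\ref{square}), $\langle\psi,\cV(A)\psi\rangle\geq\E[(\theta-m(\theta))^2]$, where $m(\theta)=\langle\psi,(\Phi^*_{T,\theta}(A)-B(A))\psi\rangle$ has period $2\pi$. Pair $\theta\in[\pi,\pi+v]$ with $\theta-2\pi$. The two squared errors add up to at least $2\pi^2$, and the Gaussian density at both points is at least $cv^{-1/2}e^{-\pi^2/2v}$. This gives the lower bound.

For the upper bound, identify the symmetric state with $n$ excitations with the function $e^{in\vartheta}$ on the circle, $0\leq n\leq N$. Then $S_\theta$ is the rotation by $\theta$. Let $P$ project onto the span of these functions, and let $X$ be the multiplication by $\vartheta\in(-\pi,\pi]$. Take $A=B'=PXP$ and $\psi\propto(1+e^{i\vartheta})^N$ in Eq.~(\ref{square}). Since $P$ commutes with rotations,
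$$
T\Lambda_T\leq\E\|(S_\theta^*XS_\theta-X-\theta)\psi\|^2\leq4\,\E\big[(\vartheta+\theta)^2;\ |\vartheta+\theta|\geq\pi\big],
$$
where $\vartheta$ has the density $|\psi|^2\propto\cos^{2N}(\vartheta/2)$. We have $\cos^{2N}(\vartheta/2)\leq e^{-N\vartheta^2/4}$, and the normalizing integral is at least $\pi/\sqrt N$. So this density is at most twice a Gaussian density of variance $2/N$. The Gaussian tail bound for the variance $v+2/N\leq3$ finishes the proof. \hfill$\square$

\medskip
For comparison, suppose that only classical information passes from one cycle to the next. The increments are then independent given the measurement record, so their posterior variances add. By the van Trees inequality \cite{GL}, each cycle contributes a phase variance of at least $1/(N^2+1/v)$. At $v=1/N$ this is of order $N^{-2}$, whereas a quantum memory gives $O(e^{-\pi^2N/6})$. The lower bound in Corollary~\ref{cor} is due to phase slips. It shows that, for white noise, the increasing control rate in Theorem~\ref{thm:log} cannot be replaced by a fixed cycle.

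\section{Outlooks}
\label{sec:out}

For two or more ideal atoms, the diffusion of the clock time is not forced by quantum mechanics. What is forced is the sum rule (\ref{intro:sum}), and with it a mean square error growing like $\log^3t$. With decoherence, the diffusion that remains is given by Eq.~(\ref{Lambda}).

We have not found the sharp constants in Theorems~\ref{thm:sum} and \ref{thm:log}. Proposition~\ref{prop:sum} holds for a single atom, but Lemma~\ref{lem:transfer} uses three energy levels, and we do not know the optimal growth for one atom under white noise. For a fixed cycle time we have treated only white noise. With flicker or random walk noise a phase slip can lock the clock to a wrong frequency, and the optimal behavior at a finite control rate is open.

For applications, the main question is how far Assumption~\ref{ass} can be relaxed. Dead time hides a part of the oscillator noise from the atoms, and imperfect gates limit the useful control rate. Corollary~\ref{cor} shows that a large gain is already available at a moderate rate. It would be useful to know how much of it survives with a small and noisy memory.

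\end{document}
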